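\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{remark}
\newtheorem*{Remarks*}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On Abel's problem and Gauss congruences:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be an algebraic Laurent series with rational coefficients. Delaygue and Rivoal proved that $y'=\eta y$ has a non-zero algebraic solution exactly when the coefficients of $x\eta(x)$ satisfy Gauss congruences for all but finitely many primes. The hard part of their proof is a theorem of Chudnovsky and Chudnovsky, which rests on the uniformization of generalized Jacobians. We give a short proof of the whole criterion, this part included, that uses no Jacobian and no abelian function. A square linear system and the residue theorem give a functional equation for a symmetrized form of the solution. The pigeonhole principle then shows that the solution is algebraic.
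\end{abstract}

\section{Introduction}

Abel's problem \cite[p.~93]{Boulanger} asks for which algebraic functions $\eta$ the equation
\begin{equation}\label{eq:Abel}
y'=\eta y
\end{equation}
has a non-zero algebraic solution. For each given $\eta$, the algorithms of Risch \cite{Risch} and of Baldassarri and Dwork \cite[Section~6]{BD} settle the question.

When $\eta$ is a series with rational coefficients, Delaygue and Rivoal \cite{DR} found an answer in terms of congruences, and used it to confirm a prediction of Golyshev on hypergeometric series. Bostan \cite{Bostan} then showed that weaker congruences suffice, and both results were extended to number fields in \cite{DR2}. All three papers obtain the algebraicity of $y$ by quoting the work of Chudnovsky and Chudnovsky \cite{CC} on Grothendieck's conjecture in rank one, which is where the difficulty lies.
\medskip

Our purpose is to prove the criterion of Delaygue and Rivoal from textbook material alone. We recall it as Theorem~\ref{theo:main} in Section~\ref{sec:crit}. Its hard part is isolated as Theorem~\ref{theo:int} in Section~\ref{sec:int}, where we also compare our argument with the earlier ones. Section~\ref{sec:proofmain} reduces Theorem~\ref{theo:main} to Theorem~\ref{theo:int}, and Section~\ref{sec:proofint} proves the latter.

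\subsection{The criterion \textit{via} Gauss congruences}\label{sec:crit}

For a prime $p$, let $v_p$ be the $p$-adic valuation and $\Zp$ the ring of rational numbers with denominator prime to $p$.

\begin{defi}
A series $\sum_{n\in\Z}a_nx^n\in\Q((x))$ satisfies Gauss congruences for $p$ if $a_{np}-a_n\in np\Zp$ for every $n\in\Z$. It has the Gauss property if this holds for all but finitely many primes $p$.
\end{defi}

\begin{theo}[Delaygue--Rivoal {\cite[Theorem~1]{DR}}]\label{theo:main}
Let $\eta\in\Q((x))$ be algebraic over $\Q(x)$. Equation \eqref{eq:Abel} has a non-zero solution algebraic over $\Q(x)$ if and only if $x\eta(x)$ has the Gauss property.
\end{theo}

Besides elementary complex analysis and the basic facts on algebraic functions (convergent Puiseux expansions, the associated compact Riemann surface), we use Eisenstein's theorem, the Riemann--Roch theorem in large degree and the residue theorem. They are stated below as Theorems~\ref{theo:Eis} and~\ref{theo:RR}.

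\subsection{When the solution has integer coefficients}\label{sec:int}

The Gauss property says that, after rescaling $x$, the power series part of a solution has integer coefficients. What remains to be proved is the following.

\begin{theo}[Chudnovsky--Chudnovsky \cite{CC}]\label{theo:int}
Let $g\in1+x\Z[[x]]$. If $g'/g$ is algebraic over $\Q(x)$, then so is $g$.
\end{theo}

This is a consequence of \cite[Theorem~8.1]{CC}. Other proofs, with far-reaching generalizations, are due to Andr\'e \cite[Chapter~VIII]{Andre89}, \cite{Andre04} and to Bost \cite{Bost}; see \cite{ACL} and \cite[Section~6]{Zannier} for accounts. Elementary arguments exist when $g'/g$ is a rational fraction, see \cite{FP,Minton}. In the general case, the proofs known to us pass from the curve of $g'/g$ to a commutative algebraic group such as a generalized Jacobian, uniformize this group by its exponential map, and apply an algebraicity criterion in several variables.

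We work on the curve only. Write $g(\alpha_1)\cdots g(\alpha_r)=G(z)$, where $z_1,\dots,z_r$ are, up to sign, the elementary symmetric functions of the $\alpha_j$'s. For $r$ large and any $m\geq1$, Lemma~\ref{lem:FE} constructs a map $\varphi$, meromorphic on a polydisc \emph{independent of $m$}, such that
$$
G(\varphi(z))=G(z)^{-m}\quad\textup{and}\quad\varphi(z)=-mz+O(|z|^2).
$$
The model to keep in mind is $g=(1-x)^s$, $r=1$ and $\varphi(z)=1-(1-z)^{-m}$. Composition with $\varphi$ multiplies the lowest-order terms of a series of order $N$ by $(-m)^N$. For large $m$, Cauchy's inequality therefore prevents a non-zero function $P(z,G(z))$, where $P$ has integer coefficients of moderate size, from vanishing to high order. The pigeonhole principle then gives a relation $P(z,G)=0$; this is Lemma~\ref{lem:alg}.

\begin{Remarks*}
The argument has the following sources.

$\bullet$ The plan of using several points of the curve together with an auxiliary polynomial is that of \cite{CC}. Lemma~\ref{lem:alg}, proved here in full, is a rudimentary form of the criteria of Chudnovsky--Chudnovsky and Andr\'e.

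$\bullet$ Multiplying by a large integer by means of Abel's theorem is Weierstrass's device for inverting hyperelliptic integrals \cite{Weierstrass}. Formula \eqref{eq:res} is a local form of Abel's theorem, and the system \eqref{eq:system} is a finite analogue of the one that defines Baker functions \cite{SW}.

$\bullet$ Lemma~\ref{lem:Gauss} is known, see \cite{Beukers} and \cite[Section~3]{DR}. We use the classical proof by an infinite product, as in \cite[Section~2]{Zannier}.

$\bullet$ What we believe to be new is Lemma~\ref{lem:FE} as a substitute for the algebraic group and its uniformization. Its proof is short because $\varphi$ need not be canonical or come from a group law. Any large $r$ will do, and neither Jacobi inversion nor a growth estimate is required.
\end{Remarks*}

\section{Proof of the arithmetic criterion}\label{sec:proofmain}

Here we deduce Theorem~\ref{theo:main} from Theorem~\ref{theo:int}.

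\subsection{Gauss congruences and integrality}

\begin{thmx}[Eisenstein \cite{Eisenstein}]\label{theo:Eis}
If $\sum_{n\geq0}a_nx^n\in\Q[[x]]$ is algebraic over $\Q(x)$, then there is an integer $\kappa\geq1$ such that $\kappa^na_n\in\Z$ for all $n\geq1$.
\end{thmx}

\begin{lem}\label{lem:Gauss}
Let $\kappa\geq1$ be an integer and $(a_n)_{n\geq1}$ a sequence with $\kappa^na_n\in\Z$ for all $n$. Set
\begin{equation}\label{eq:g}
g(x):=\exp\bigg(\sum_{n=1}^\infty\frac{a_n}{n}x^n\bigg).
\end{equation}
Then $\sum_{n\geq1}a_nx^n$ has the Gauss property if and only if $g(\lambda x)\in\Z[[x]]$ for some integer $\lambda\geq1$.
\end{lem}

\begin{proof}
Define $b_n\in\Q$ recursively by $a_n=\sum_{d\mid n}db_d$. Then
\begin{equation}\label{eq:product}
g(x)=\prod_{n=1}^\infty(1-x^n)^{-b_n}\quad\textup{and}\quad a_{np}-a_n=\sum_{d\mid np,\ d\nmid n}db_d,
\end{equation}
and every $d$ in the last sum satisfies $v_p(d)=v_p(np)$. If $b\in\Zp$, then all the $\binom{b}{k}$ lie in $\Zp$, so $(1-x^n)^{-b}=1+bx^n+\cdots$ is a unit of $\Zp[[x]]$. Removing the factors of the product one at a time, we see that $g\in\Zp[[x]]$ if and only if all the $b_n$ lie in $\Zp$. In particular, if $g(\lambda x)\in\Z[[x]]$, then \eqref{eq:product} gives Gauss congruences for every $p\nmid\lambda$.

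Conversely, assume the Gauss property. Replacing $\kappa$ by a multiple, we may suppose that the congruences hold for every $p\nmid\kappa$. For such a $p$, we get $b_N\in\Zp$ by induction on $N$: use $a_N=\sum_{d\mid N}db_d$ if $p\nmid N$, and the sum in \eqref{eq:product} if $N=np$. Hence $g\in\Zp[[x]]$. For $p\mid\kappa$, we have $v_p(\kappa^{2n}a_n/n)\geq n-v_p(n)\geq1$. Thus $g(\kappa^2x)$ is the exponential of an element of $px\Zp[[x]]$, and it lies in $\Zp[[x]]$ because $p^k/k!\in\Zp$ for all $k$. So $\lambda=\kappa^2$ works.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Write $x\eta(x)=\sum_{n\in\Z}a_nx^n$ and define $g$ by \eqref{eq:g}. The series $\sum_{n\geq1}a_nx^n$ is algebraic, so Lemma~\ref{lem:Gauss} applies by Theorem~\ref{theo:Eis}. If $a_n=0$ for all $n<0$, then $g'/g=\eta-a_0/x$, and the solutions of \eqref{eq:Abel} are the constant multiples of $x^{a_0}g$, where $a_0\in\Q$.

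\begin{proof}[Proof of the if part]
Let $n<0$. For all large $p$ we have $a_{np}=0$, hence $a_n\in p\Zp$; therefore $a_n=0$. By Lemma~\ref{lem:Gauss}, some $g(\lambda x)$ lies in $1+x\Z[[x]]$, and its logarithmic derivative is algebraic. By Theorem~\ref{theo:int}, $g$ is algebraic over $\Q(x)$, and so is the solution $x^{a_0}g$.
\end{proof}

\begin{proof}[Proof of the only if part]
A non-zero algebraic solution $y$ has a Puiseux expansion at $0$, so $x\eta=xy'/y$ contains no negative power of $x$. Hence $g$ is a constant multiple of $x^{-a_0}y$ and is algebraic over $\C(x)$. Since its coefficients are rational, it is algebraic over $\Q(x)$. Theorem~\ref{theo:Eis} gives $\lambda\geq1$ with $g(\lambda x)\in\Z[[x]]$, and Lemma~\ref{lem:Gauss} gives the Gauss property, the congruences for $n\leq0$ being trivial.
\end{proof}

\section{The integral case}\label{sec:proofint}

We now prove Theorem~\ref{theo:int}. For $z\in\C^r$, we write $|z|:=\max_j|z_j|$. A function is called holomorphic on a compact set if it is so on a neighbourhood of that set. A germ at $0$ \emph{extends to} a closed polydisc $\Omega$ if it is the germ of a function, or map, holomorphic on $\Omega$.

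\subsection{A functional equation}\label{sec:FE}

\begin{thmx}[See {\cite[\S\S10, 16, 17]{Forster}}]\label{theo:RR}
Let $X$ be a compact Riemann surface of genus $\gamma$.

\textup{(i)} If $E$ is a divisor of degree at least $2\gamma-1$, then the space $L(E)$ of meromorphic functions with divisor $\geq-E$ has dimension $\deg E+1-\gamma$.

\textup{(ii)} The residues of a meromorphic differential on $X$ add up to $0$.
\end{thmx}

Let $g\in1+x\C[[x]]$ be such that $g'/g$ is algebraic; no arithmetic is involved in this subsection. Let $X$ be the compact Riemann surface of $g'/g$, of genus $\gamma$. It carries the meromorphic function $x$ and the meromorphic differential $\omega:=(g'/g)\,\dd x$. The series $g'/g$ is the expansion at a point $O\in X$ where $x$ is a local coordinate. We use $x$ to identify a neighbourhood of $O$ with a disc $U:=\{|x|\leq\rho\}$, where $0<\rho\leq1$ is so small that $\log g=\int_0^x\omega$ is holomorphic on $U$. Let $\Gamma$ be the boundary of $U$.

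Let $E$ be the sum of the polar divisors of $x$, $\dd x$ and $\omega$. It does not contain $O$. Set $r:=\deg E+2\gamma\geq1$. By Theorem~\ref{theo:RR}(i), for each $n>r$ we can choose $h_n\in L(nO-E)$ with a pole of order exactly $n$ at $O$. For every linear combination $h$ of the $h_n$'s,
\begin{equation}\label{eq:nopole}
h,\quad hx,\quad h\,\dd x\quad\textup{and}\quad h\omega\quad\textup{have no pole on }X\setminus\{O\}.
\end{equation}

For $z\in\C^r$, define $A_z$ and, up to order, $\alpha_1,\dots,\alpha_r$ by
$$
A_z(x):=1-\frac{z_1}{x}-\cdots-\frac{z_r}{x^r}=\prod_{j=1}^r\Big(1-\frac{\alpha_j}{x}\Big).
$$
Put $S_\ell(z):=\frac1\ell\sum_j\alpha_j^\ell$. Newton's identities, in the form $-\log A_z=\sum_{\ell\geq1}S_\ell(z)x^{-\ell}$, show that $S:=(S_1,\dots,S_r)$ is a polynomial map with a polynomial inverse, and that $S(z)=z+O(|z|^2)$.

Let $\delta:=\rho^r/(2r)$ and $\Omega:=\{|z|\leq\delta\}$. For $z\in\Omega$ and $|x|\geq\rho$ we have $|A_z(x)-1|\leq1/2$, so the $\alpha_j$'s lie inside $\Gamma$. The function
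\begin{equation}\label{eq:G}
G(z):=\prod_{j=1}^rg(\alpha_j)=\exp\bigg(\frac1{2\pi i}\int_\Gamma\log g\;\frac{\dd A_z}{A_z}\bigg)
\end{equation}
is therefore holomorphic and without zeros on $\Omega$.

\begin{lem}\label{lem:FE}
For every integer $m\geq1$, there are a germ of holomorphic map $\varphi(z)=-mz+O(|z|^2)$ and a function $Q$ holomorphic on $\Omega$, with $Q(0)=1$, such that $Q\varphi$ extends to $\Omega$ and $G\circ\varphi=G^{-m}$.
\end{lem}

\begin{proof}
We construct a function $1+h$ with an $m$-fold zero at each $\alpha_j$. Its $r$ remaining zeros will define $\varphi(z)$.
\medskip

$\bullet$ \emph{The linear system.} We look for $c=(c_1,\dots,c_{mr})$ such that $h:=\sum_{n=1}^{mr}c_nh_{r+n}$ and $u:=x^r(1+h)A_z^{-m}$ satisfy
\begin{equation}\label{eq:system}
\int_\Gamma u\,x^{k-1}\,\dd x=0\qquad(1\leq k\leq mr).
\end{equation}
This is a square linear system for $c$, whose matrix and right-hand side are holomorphic in $z\in\Omega$. At $z=0$, the entries of the matrix are $\int_\Gamma h_{r+n}x^{r+k-1}\dd x$. They vanish for $n<k$ and not for $n=k$, so the determinant $\Delta(z)$ satisfies $\Delta(0)\neq0$. The right-hand sides $-\int_\Gamma x^rA_z^{-m}x^{k-1}\dd x$ are $O(|z|^2)$ because, uniformly on $\Gamma$,
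$$
x^rA_z^{-m}=x^r+m(z_1x^{r-1}+\cdots+z_r)+O(|z|^2),
$$
and polynomials in $x$ integrate to $0$. By Cramer's rule, for small $z$ there is a unique solution $c(z)$. It is $O(|z|^2)$, and $\Delta c$ extends to $\Omega$. From now on, $z$ is so small that $|h|<1$ and $|u-x^r|<|x^r|$ on $\Gamma$.
\medskip

$\bullet$ \emph{The zeros of $1+h$.} The function $u$ is the quotient of $x^{r+mr}(1+h)$, which is holomorphic on $U$, by the polynomial $B:=\prod_j(x-\alpha_j)^m$ of degree $mr$. Hence $u-R/B$ is holomorphic on $U$ for some polynomial $R$ of degree less than $mr$. By \eqref{eq:system}, $R/B=O(x^{-mr-1})$ at infinity, which forces $R=0$. So $u$ is holomorphic on $U$. By Rouch\'e's theorem, it has exactly $r$ zeros $\beta_1,\dots,\beta_r$ there, counted with multiplicity. Define $\varphi(z)\in\C^r$ by $A_{\varphi(z)}=\prod_j(1-\beta_j/x)$.

The divisor of $1+h=x^{-r}uA_z^m$ on $U$ is $m\sum_j[\alpha_j]+\sum_j[\beta_j]-(m+1)r[0]$. If $\psi$ is holomorphic on $U$ and $\psi(0)=0$, the argument principle and an integration by parts give
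\begin{align}
m\sum_{j=1}^r\psi(\alpha_j)+\sum_{j=1}^r\psi(\beta_j)
&=\frac1{2\pi i}\int_\Gamma\psi\,\frac{\dd h}{1+h}
=-\frac1{2\pi i}\int_\Gamma\log(1+h)\,\dd\psi\notag\\
&=\sum_{k=1}^\infty\frac{(-1)^k}{k}\Res_O\big(h^k\,\dd\psi\big).\label{eq:res}
\end{align}

$\bullet$ \emph{Two choices of $\psi$.} First take $\psi=x^\ell/\ell$ with $1\leq\ell\leq r$. For $k\geq\ell$, the differential $h^k\dd\psi=h^{k-\ell}(hx)^{\ell-1}\,h\,\dd x$ has no pole outside $O$ by \eqref{eq:nopole}, so its residue at $O$ vanishes by Theorem~\ref{theo:RR}(ii). The series \eqref{eq:res} is thus a polynomial $T_\ell(c)$ without constant term. With $T:=(T_1,\dots,T_r)$, we have obtained $mS(z)+S(\varphi(z))=T(c(z))$, that is
$$
\varphi(z)=S^{-1}\big(T(c(z))-mS(z)\big).
$$
Hence $\varphi(z)=-mz+O(|z|^2)$, and $\varphi(z)$ is polynomial in $z$ and $c(z)$. We can therefore take for $Q$ a large enough power of $\Delta/\Delta(0)$.

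Now take $\psi=\log g$. For every $k\geq1$, the differential $h^k\dd\psi=h^{k-1}\,h\omega$ has no pole outside $O$. So all the terms of \eqref{eq:res} vanish, and exponentiating gives $G(z)^mG(\varphi(z))=1$ for small $z$.
\end{proof}

\subsection{An algebraicity lemma}

\begin{lem}\label{lem:alg}
Let $\Omega=\{z\in\C^r:|z|\leq\delta\}$ with $0<\delta<1$, and let $m>1/\delta$. Let $G$ and $Q$ be holomorphic on $\Omega$, with $G\in\Z[[z]]$ and $Q(0)=1$. Suppose that, for some germ $\varphi(z)=-mz+O(|z|^2)$, both $Q\varphi$ and $Q\cdot(G\circ\varphi)$ extend to $\Omega$. Then $P(z,G(z))=0$ for some non-zero $P\in\Z[z,Y]$.
\end{lem}

\begin{proof}
Let $D\geq1$ be an integer. Let $P\in\Z[z,Y]$ have total degree at most $D$ and coefficients of absolute value at most $2^D$, and set $F:=P(z,G)\in\Z[[z]]$. The germ $Q^D\cdot(F\circ\varphi)$ is a homogeneous polynomial of degree $D$ in $Q$, $Q\varphi$ and $Q\cdot(G\circ\varphi)$, with the same coefficients as $P$. So it extends to $\Omega$. Since $P$ has at most $(D+1)^{r+1}$ terms, there is a constant $C_1>1$, independent of $D$ and $P$, such that
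$$
|F|\leq C_1^D\quad\textup{and}\quad|Q^D\cdot(F\circ\varphi)|\leq C_1^D\quad\textup{on }\Omega.
$$

Suppose that $F\neq0$, and let $N$ be its order at $0$. The homogeneous part of degree $N$ of $Q^D\cdot(F\circ\varphi)$ is $(-m)^N$ times that of $F$, and the latter has a non-zero integer coefficient. Cauchy's inequality gives
\begin{equation}\label{eq:order}
m^N\leq C_1^D\delta^{-N},\quad\textup{hence}\quad N\leq C_2D,
\end{equation}
where $C_2:=\log C_1/\log(m\delta)$. Thus $F=0$ as soon as its coefficients of degree at most $C_2D$ vanish.

There are $O(D^r)$ such coefficients. By Cauchy's inequality again, they are integers of absolute value at most $C_1^D\delta^{-C_2D}$. So, as $P$ varies, their list takes at most $2^{O(D^{r+1})}$ values. On the other hand, there are $\binom{D+r+1}{r+1}$ monomials available for $P$, hence more than $2^{D^{r+2}/(r+1)!}$ polynomials $P$ with coefficients in $\{0,\dots,2^D\}$. For large $D$, two of them give the same list. Their difference is the required polynomial.
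\end{proof}

\subsection{Proof of Theorem \ref{theo:int}}

\begin{proof}
Let $G$ be given by \eqref{eq:G}. Each homogeneous part of $g(\alpha_1)\cdots g(\alpha_r)$ is a symmetric polynomial over $\Z$. It is therefore a polynomial over $\Z$, in a unique way, in the $z_j$'s, which are the elementary symmetric functions up to sign. Hence $G\in\Z[[z]]$.

Fix an integer $m>1/\delta$ and take $\varphi$ and $Q$ from Lemma~\ref{lem:FE}. Since $G$ has no zero on $\Omega$, the germ $Q\cdot(G\circ\varphi)=QG^{-m}$ extends to $\Omega$. Lemma~\ref{lem:alg} gives a non-zero $P\in\Z[z,Y]$ with $P(z,G)=0$. For $j=r,\dots,2$ in turn, divide $P$ by the largest possible power of $z_j$ and then set $z_j=0$. The polynomial stays non-zero, and we end with an algebraic equation over $\Q(z_1)$ for $G(z_1,0,\dots,0)=g(z_1)$.
\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\begin{Remarks*}
The same argument gives two other known results, which were not needed above.

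$\bullet$ If $y\in x\Z[[x]]$ has an algebraic derivative, then $y$ is algebraic. This is Andr\'e's answer \cite[p.~149]{Andre89} to a question of P\'olya. Indeed, apply Section~\ref{sec:FE} to $g=e^y$. The function $H:=\log G=\sum_jy(\alpha_j)$ lies in $\Z[[z]]$ and satisfies $H\circ\varphi=-mH$. So Lemma~\ref{lem:alg} applies to $H$, and $H(z_1,0,\dots,0)=y(z_1)$.

$\bullet$ Bostan \cite{Bostan} showed that, when $\sum_{n\geq1}a_nx^n\in\Q[[x]]$ is algebraic, the series \eqref{eq:g} is algebraic as soon as $a_{np}-a_n\in p\Zp$ for all $n\geq1$ and almost all $p$. To recover this, choose $\kappa$ in Lemma~\ref{lem:Gauss} divisible by the exceptional primes. The primes dividing $\kappa$ are treated as before. For $p\nmid\kappa$, we have $nb_n\in\Zp$ for all $n$, and the induction still gives $b_n\in\Zp$ for $n<p^2$. For $n\geq p^2$, the coefficient of $x^{nk}$ in $(1-x^n)^{-b_n}$ has valuation at least $-k(v_p(n)+1)\geq-3nk/p^2$. Hence the coefficient of $x^n$ in $g(\kappa^2x)$ lies in $d_n^{-1}\Z$, where
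$$
d_n:=\prod_pp^{\lfloor3n/p^2\rfloor}\leq C^n
$$
for an absolute constant $C$. Form $G$ from $g(\kappa^2x)$. Since $d_kd_n$ divides $d_{k+n}$ and $z_j$ has degree $j\leq r$ in the $\alpha$'s, the coefficients of degree at most $N$ of any $P(z,G)$ lie in $d_{rN}^{-1}\Z$. Now run the proof of Lemma~\ref{lem:alg} with $m>C^r/\delta$. In \eqref{eq:order} and in $C_2$, $m$ is replaced by $m/C^r$, and the number of lists is still $2^{O(D^{r+1})}$. So $G$, and hence $g$, is algebraic.
\end{Remarks*}

\bigskip

\noindent Keywords: Abel's problem, Abel's theorem, Algebraic functions, Gauss congruences.

\medskip

\noindent MSC2020: 11A07, 34A05; 14H05.

\begin{thebibliography}{99}

\bibitem{Andre89} Y. Andr\'e, {\em $G$-functions and geometry}, Aspects of Mathematics {\bf 13}, Vieweg, 1989.

\bibitem{Andre04} Y. Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in {\em Geometric aspects of Dwork theory}, de Gruyter, 2004, 55--112.

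\bibitem{BD} F. Baldassarri, B. Dwork, On second order linear differential equations with algebraic solutions, {\em Amer. J. Math.} {\bf 101} (1979), 42--76.

\bibitem{Beukers} F. Beukers, Some congruences for the Ap\'ery numbers, {\em J. Number Theory} {\bf 21} (1985), 141--155.

\bibitem{Bost} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 93} (2001), 161--221.

\bibitem{Bostan} A. Bostan, An arithmetic characterization of some algebraic functions and a new proof of an algebraicity prediction by Golyshev, 2024, {\tt arXiv:2408.13951}.

\bibitem{Boulanger} A. Boulanger, Contribution \`a l'\'etude des \'equations diff\'erentielles lin\'eaires homog\`enes int\'egrables alg\'ebriquement, {\em J. \'Ec. Polytech.} (2) {\bf 4} (1898), 1--122.

\bibitem{ACL} A. Chambert-Loir, Th\'eor\`emes d'alg\'ebricit\'e en g\'eom\'etrie diophantienne, S\'eminaire Bourbaki, expos\'e 886, {\em Ast\'erisque} {\bf 282} (2002).

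\bibitem{CC} D. V. Chudnovsky, G. V. Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, in {\em Number theory (New York, 1983--84)}, Lecture Notes in Math. {\bf 1135} (1985), 52--100.

\bibitem{DR} \'E. Delaygue, T. Rivoal, On Abel's problem and Gauss congruences, 2022, {\tt arXiv:2209.03301}.

\bibitem{DR2} \'E. Delaygue, T. Rivoal, Abel's problem, Gauss and Cartier congruences over number fields, 2025, {\tt arXiv:2501.16281}.

\bibitem{Eisenstein} G. Eisenstein, \"Uber eine allgemeine Eigenschaft der Reihen-Entwicklungen aller algebraischen Funktionen, {\em Bericht K\"onigl. Preuss. Akad. Wiss. Berlin} (1852), 441--443.

\bibitem{Forster} O. Forster, {\em Lectures on Riemann surfaces}, Graduate Texts in Math. {\bf 81}, Springer, 1981.

\bibitem{FP} F. F\"urnsinn, L. Pannier, An effective version of Kronecker's theorem on the splitting of polynomials and the $p$-curvature conjecture for first-order differential equations, 2025, {\tt arXiv:2510.00892}.

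\bibitem{Minton} G. T. Minton, Linear recurrence sequences satisfying congruence conditions, {\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 2337--2352.

\bibitem{Risch} R. H. Risch, The problem of integration in finite terms, {\em Trans. Amer. Math. Soc.} {\bf 139} (1969), 167--189.

\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 61} (1985), 5--65.

\bibitem{Weierstrass} K. Weierstrass, Theorie der Abel'schen Functionen, {\em J. reine angew. Math.} {\bf 52} (1856), 285--380.

\bibitem{Zannier} U. Zannier, A problem of P\'olya, 2025, {\tt arXiv:2512.00505}.

\end{thebibliography}
\end{document}
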